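\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\alg}[1]{\textup{\texttt{#1}}}
\newcommand{\cyc}[1]{\langle #1\rangle}

\begin{document}

\title[Padding the hydra]{Padding the hydra:\\ a short solution to the word problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hydra groups have HNN-extensions $\Gamma_k$ whose Dehn functions grow like Ackermann functions. Dison, Einstein and Riley proved that the word problem of each $\Gamma_k$ can be solved in polynomial time. We give a short proof of this and of their two supporting theorems, with degrees that do not depend on $k$. Integers compressed by Ackermann functions are handled by a single rewriting loop which lowers a weight. The group theory reduces to that arithmetic by inserting conjugating powers around stable letters.

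\medskip
\noindent\textbf{2020 Mathematics Subject Classification:} 20F10, 20F65, 20E06, 68Q25.

\noindent\emph{Key words and phrases:} hydra, Ackermann functions, word problem, membership problem, Britton's Lemma.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Ackermann functions and compressed integers}

Let $A_0(y)=y+1$ and $A_1(y)=2y$ for $y\in\Z$. For $i\ge2$, define $A_i:\N\to\N$ by
\[ A_i(0)=1,\qquad A_i(y+1)=A_{i-1}A_i(y). \]
So $A_2(y)=2^y$, and $A_3(y)$ is a tower of $y$ twos. Each of these \emph{Ackermann functions} is injective and has an inverse defined on its image. A word $w$ on $A_0^{\pm1},\dots,A_k^{\pm1}$ is evaluated from right to left, and $w(y)$ is \emph{defined} when every letter meets an integer in its domain. Even for a short word, $w(0)$ can be far too large to write down.

\begin{theorem}\label{T:ack}
Fix $k\ge0$. Given a word $w$ of length $n$ on $A_0^{\pm1},\dots,A_k^{\pm1}$, one can decide in time $O(n^2)$ whether $w(0)$ is defined and, if it is, whether it is negative, zero or positive.
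\end{theorem}

Throughout, time is measured on a multi-tape Turing machine, implied constants may depend on $k$, and $\ell(w)$ is the length of a word $w$.

\subsection{The word problem and Dehn functions}

The Dehn function of a finite presentation counts the relations that must be applied to reduce a trivial word to the empty word. It can vastly overstate the difficulty of the word problem. Baumslag's one-relator group and Higman's group have polynomial-time word problems \cite{MUW,DLU} although they involve towers of exponentials, and there are groups with polynomial-time word problem whose Dehn functions exceed any prescribed recursive function \cite{KMS}.

Dison and Riley \cite{DR} found elementary examples with huge Dehn functions. For $k\ge1$, with the convention $a_0=1$, their \emph{hydra group} $G_k$, its subgroup $H_k$, and its extension $\Gamma_k$ are
\begin{align*}
G_k&=\cyc{\,a_1,\dots,a_k,t\mid t^{-1}a_it=a_ia_{i-1}\ \ (1\le i\le k)\,},\\
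H_k&=\cyc{\,a_1t,\dots,a_kt\,},\\
\Gamma_k&=\cyc{\,G_k,\,p\mid [p,a_it]=1\ \ (1\le i\le k)\,}.
\end{align*}
For $k\ge2$ the Dehn function of $\Gamma_k$ grows like $A_k$.

\begin{theorem}\label{T:wp}
For every $k\ge1$, the word problem of $\Gamma_k$ can be solved in time $O(n^4)$.
\end{theorem}

\subsection{The membership problem and subgroup distortion}

The Dehn function of $\Gamma_k$ is large because $H_k$ is distorted like $A_k$ in $G_k$. Writing a given element in terms of the generators of $H_k$ is therefore out of the question. Deciding whether it can be so written is much easier.

\begin{theorem}\label{T:mp}
For every $k\ge1$, one can decide in time $O(n^3)$ whether a word of length $n$ on the generators of $G_k$ represents an element of $H_k$.
\end{theorem}

Theorems~\ref{T:ack}, \ref{T:wp} and \ref{T:mp} are due to Dison, Einstein and Riley \cite{DER}, with time bounds of degrees $k+4$, $3k^2+k+2$ and $3k^2+k$, respectively. Our purpose is to give simpler proofs; the lower degrees are a by-product.

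\subsection{Organization and strategy}

In Section~\ref{S:arith} we prove Theorem~\ref{T:ack}, allowing arbitrary initial values in the recursion. We evaluate a word until the value becomes large, and then rewrite at its rightmost inverse letter. Letters of low index are given large weights, and every step lowers the total weight.

In Section~\ref{S:member} we prove Theorem~\ref{T:mp}. Suitable generators $x_i$ of $G_k$ act on the line of cosets $\{t^rH_k\}$ by Ackermann-like functions. The difficulty is that these functions are only defined on half-lines, so a word can leave the line and come back. We show that in a word with no pinch, a letter $x_k$ can miss its half-line by at most the length of an adjacent subword. Replacing $x_k$ by the equal word $x_{k-1}^{-N}x_kt^N$, where $N$ is that length, repairs the miss. We call this \emph{padding}. It turns a membership question into one instance of the problem of Section~\ref{S:arith}, of linear size. Theorem~\ref{T:wp} follows in Section~\ref{S:end}.

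We rely on two outside results. One is Britton's Lemma. The other, which only affects the degrees, is that $G_k$ is automatic.

\subsection{Comparison with earlier work}

The closest work is \cite{DER}, and several ideas here come from it: tracking the cosets $t^rH_k$ by Ackermann-like functions (our $f_i$ are its $\psi_i$ in other coordinates), evaluating only up to a threshold, attacking the rightmost inverse letter, exploiting the gaps between powers of two, and deducing Theorem~\ref{T:wp} from Theorem~\ref{T:mp}. The arithmetic there is done by mutually recursive families of subroutines, once for the $A_i$ and again for the $\psi_i$. One loop and the weight inequality \eqref{E:weight} replace these. The group theory there takes place in the free group on the $a_i$, and needs a long case analysis of cancellation, a ``Piece Criterion'', and further recursive subroutines. Lemma~\ref{L:ray} and padding replace these.

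Our main rewriting rule is a form of Dehornoy's subword reversing \cite{Deh}. Up to inverting generators, the presentation \eqref{E:pres} is in \cite[\S1.2]{DR}; the associated splitting is well known, and is used for $k=2$ in \cite{Pue}. Part~(a) of Lemma~\ref{L:core} is known from \cite{DR}. Part~(b) is a counterpart of \cite[Lemma~6.2]{DR}, and is the kind of statement that underlies folding in graphs of groups \cite{KWM}. We prove both parts below.

\section{Efficient calculation with compressed integers}\label{S:arith}

\subsection{Preliminaries}

\begin{defn}
An \emph{Ackermann system} consists of $F_0(y)=y+1$ and $F_1(y)=2y$, defined on $\Z$, and strictly increasing functions $F_i:\{y\in\Z\mid y\ge\mu_i\}\to\Z$ for $2\le i\le k$, where $\mu_i\in\Z$, such that
\[ F_i(y)>y\quad\text{and}\quad F_i(y+1)=F_{i-1}F_i(y)\qquad\text{for all }y\ge\mu_i. \]
\end{defn}

By induction on $i$, the $A_i$ form such a system with all $\mu_i=0$. So Theorem~\ref{T:ack} is a special case of the following.

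\begin{prop}\label{P:sign}
Fix an Ackermann system. Given a word $w$ of length $n$ on $F_0^{\pm1},\dots,F_k^{\pm1}$, one can decide in time $O(n^2)$ whether $w(0)$ is defined and, if it is, find its sign.
\end{prop}

Put $C=\max\{0,F_2(\mu_2),\dots,F_k(\mu_k)\}$. For $1\le j\le i\le k$ define words
\[ R_{j,i}=(F_{j+1}F_0^{-1})(F_{j+2}F_0^{-1})\cdots(F_iF_0^{-1}),\qquad R_{i,j}=R_{j,i}^{-1}. \]
In particular $R_{i,i}$ is empty. Give $F_0^{\pm1}$ \emph{weight} $1$, give $F_i^{\pm1}$ weight $2^{k+1-i}-1$ for $i\ge1$, and extend additively to words. For $j\le i$,
\begin{equation}\label{E:weight}
\operatorname{weight}(R_{j,i}^{\pm1})=\sum_{l=j+1}^{i}2^{k+1-l}\ \le\ 2^{k+1-j}-2\ <\ \operatorname{weight}(F_j).
\end{equation}
So for all $i,j\ge1$ the word $R_{j,i}$ is lighter than $F_j^{-1}F_i$.

\begin{lemma}\label{L:large}
Suppose $i,j\ge1$ and $F_i(y)=z>C$.
\begin{enumerate}[label=\textup{(\alph*)}]
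\item $F_j^{-1}F_i(y)=R_{j,i}(y)$, and each side is defined if the other is.
\item Suppose $z+d>C$ and $z+d$ is in the image of $F_j$. Then $d$ is even. If moreover $i,j\ge2$, then $d=0$ or $|d|\ge z/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $l\ge2$, the partial functions $F_l$ and $F_{l-1}F_lF_0^{-1}$ differ only at $\mu_l$, where the first takes a value at most $C$ and the second is undefined. Applying this for $l=b,b-1,\dots,a+1$ shows that, for $1\le a\le b\le k$ and all integers $y'$ and $z'>C$,
\begin{equation}\label{E:nest}
F_b(y')=z'\iff F_aR_{a,b}(y')=z'.
\end{equation}
This gives (a) when $j\le i$. When $j>i$ it shows that $F_j(y')=z$ if and only if $R_{i,j}(y')=y$, and (a) follows again.

By \eqref{E:nest}, an integer above $C$ in the image of $F_b$ is in the image of $F_a$ whenever $1\le a\le b$. So in (b), both $z$ and $z+d$ are even. If $i,j\ge2$, both are in the image of $F_2$, which is a geometric progression with ratio $2$. So either they are equal or one is at least twice the other.
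\end{proof}

\subsection{The algorithm and an example}

Let $W=2^kn$, an upper bound for the weight of the input, and let $T=C+3W$.

\medskip
\noindent\textbf{Algorithm} \alg{Sign}. Set $s=0$ and repeat the following steps.
\begin{enumerate}[label=\arabic*.,ref=\arabic*]
\item\label{s1} If $w$ is empty, return the sign of $s$. Otherwise let $F$ be the rightmost letter of $w$. If $F(s)$ is undefined, return \emph{undefined}.
\item\label{s2} If $F\notin\{F_1,\dots,F_k\}$ or $F(s)\le T$, then delete $F$ from $w$, replace $s$ by $F(s)$, and go to Step~\ref{s1}.
\item\label{s3} If none of $F_1^{-1},\dots,F_k^{-1}$ occurs in $w$, return \emph{positive}.
\item\label{s4} Otherwise let $F_j^{-1}$ be the rightmost of these letters. Write $w=uF_j^{-1}eF_iv$, where $i\ge1$ and $e$ is a word on $F_0^{\pm1}$, and let $d$ be the exponent sum of $e$. Carry out the first of the following that applies.
\begin{enumerate}[label=(\alph*)]
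\item If $d=0$, replace $F_j^{-1}eF_i$ by $R_{j,i}$.
\item If $d$ is even and $i=1$, replace $eF_1$ by $F_1F_0^{d/2}$.
\item If $d$ is even and $j=1$, replace $F_1^{-1}e$ by $F_0^{d/2}F_1^{-1}$.
\item Return \emph{undefined}.
\end{enumerate}
\end{enumerate}

\begin{example}
On input $A_2^{-1}A_0^{-2}A_1A_0A_3A_0^{100}$, Step~\ref{s2} runs until $s=100$. As $A_3(100)>T$, rules (b), (a) and (a) then give
\[ A_2^{-1}A_0^{-2}A_1A_0A_3\ \to\ A_2^{-1}A_1A_0^{-1}A_0A_3\ \to\ A_0A_2^{-1}A_0^{-1}A_0A_3\ \to\ A_0A_3A_0^{-1}. \]
The algorithm sets $s=99$ and returns \emph{positive}. Indeed the value is $A_3(99)+1$.
\end{example}

\begin{proof}[Proof of Proposition~\ref{P:sign}]
Each pass that does not halt lowers the weight of $w$. For rule (a) this is \eqref{E:weight}, and for (b) and (c) it holds because $d\ne0$. So there are at most $W+1$ passes, and $\ell(w)\le W$ throughout.

We claim that each pass preserves both whether $w(s)$ is defined and its value, and that any answer returned is correct. This is clear in Steps~\ref{s1} and \ref{s2}. Beyond them, the rightmost letter $F$ is one of $F_1,\dots,F_k$ (so the decomposition in Step~\ref{s4} exists) and $F(s)>T$. An integer above $C$ is in the domain of each of $F_0^{\pm1},F_1,\dots,F_k$, and none of these lowers it by more than $1$. So every non-empty suffix of $w$ on these letters is defined at $s$, with value greater than $T-W=C+2W$. This justifies Step~\ref{s3}.

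In Step~\ref{s4} it follows that $z=F_iv(s)$ and $z+d=eF_iv(s)$ both exceed $C+2W$. Rule (a) is then Lemma~\ref{L:large}(a). Rules (b) and (c) are identities of partial functions when $d$ is even. In (d), either $d$ is odd, or $i,j\ge2$ and $0<|d|\le W<z/2$. By Lemma~\ref{L:large}(b), $z+d$ is not in the image of $F_j$, so $w(s)$ is undefined. This proves the claim.

As for the running time, Step~\ref{s2} replaces $s$ by an integer at most $\max\{T,s+1\}$, so always $s\le T+W$. Also $s$ has $O(n)$ binary digits, since $F_0^{\pm1}$ and $F_1^{\pm1}$ at most double $|s|+1$, and the values of the other letters are bounded below. At the outset, use the recursion to list the pairs $(y,F_i(y))$ with $i\ge2$ and $F_i(y)\le T+W$. There are $O(\log n)$ of them, as the values above $C$ lie in the image of $F_2$. This list and the constants $\mu_i$ settle Steps~\ref{s1} and \ref{s2} when $F=F_i^{\pm1}$ with $i\ge2$. So each pass takes time $O(n)$.
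\end{proof}

\section{An efficient solution to the membership problem}\label{S:member}

\subsection{Pinches}\label{S:pinch}

Let $E=\cyc{B,x\mid xax^{-1}=\phi(a)\ (a\in A)}$ be an HNN-extension. A word on its generators has the form $g_0x^{\epsilon_1}g_1\cdots x^{\epsilon_m}g_m$, where $\epsilon_j=\pm1$ and the \emph{blocks} $g_j$ are (possibly empty) words on the generators of $B$. A \emph{pinch} is a subword $xg_jx^{-1}$ with $g_j\in A$, or $x^{-1}g_jx$ with $g_j\in\phi(A)$. To \emph{remove} it is to replace it by an equal word on the generators of $B$; we call its two letters $x^{\pm1}$ \emph{partners}. \emph{Britton's Lemma} \cite[\S IV.2]{LS} says that $B$ embeds in $E$, and that a pinch-free word with $m\ge1$ does not represent an element of $B$.

One left-to-right \emph{scan} removes all pinches: test whether each $x^{\pm1}$ in turn forms a pinch with the nearest surviving $x^{\pm1}$ to its left, and if so remove that pinch.

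\subsection{The action on cosets}

For $i\ge0$ put
\[ x_i=t^{5-i}a_i^{-1}t^{i-4},\qquad m_i=4-i,\qquad c_i=6-i. \]
So $x_0=t$. (The constants are chosen to make $f_2$ below the doubling map.) The relation $t^{-1}a_it=a_ia_{i-1}$ is equivalent to $a_i^{-1}ta_i=ta_{i-1}^{-1}$, and so
\begin{equation}\label{E:pres}
G_k=\cyc{\,x_0,\dots,x_k\mid x_itx_i^{-1}=x_{i-1}\ \ (1\le i\le k)\,}.
\end{equation}
The subgroup $H_k$ is generated by the elements $h_i=(a_it)^{-1}=t^{-c_i}x_it^{m_i}$ for $1\le i\le k$. Let $G_0=\cyc t$ and $H_0=\{1\}$. There is a homomorphism $\sigma:G_k\to\Z$ sending every $x_i$ to $1$, so each $x_i$ has infinite order. Thus $G_k$ is the HNN-extension of $G_{k-1}$ whose stable letter $x_k$ conjugates $\cyc t$ to $\cyc{x_{k-1}}$. Blocks and pinches in words on $x_0,\dots,x_k$ refer to this splitting.

Let $G_k$ act on $G_k/H_k$ on the left. Write $[r]=t^rH_k$ and $L=\{[r]\mid r\in\Z\}$. For $1\le i\le k$ we have $x_i[m_i]=[c_i]$, because $h_i\in H_k$. As $x_it^q=x_{i-1}^qx_i$ for all $q\in\Z$,
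\begin{equation}\label{E:act}
x_i[r]=x_{i-1}^{\,r-m_i}[c_i]\qquad\text{for all }r\in\Z.
\end{equation}
Accordingly, let $f_0(r)=r+1$ and define $f_i$ by iterating $f_{i-1}$:
\[ f_i(r)=f_{i-1}^{\,r-m_i}(c_i). \]
For $i=1,2$ we allow all $r\in\Z$, which gives $f_1(r)=r+2$ and $f_2(r)=2r$. For $i\ge3$ the domain is $\{r\ge m_i\}$. Since $c_i>m_i$ and $c_i>m_{i-1}$, induction on $i$ shows that $f_i$ is well defined and strictly increasing, and that
\begin{equation}\label{E:up}
f_i(r)>r\qquad\text{for }r\ge m_i.
\end{equation}
So $F_0=f_0$ and $F_i=f_{i+1}$ $(1\le i\le k)$ form an Ackermann system.

For a word $w$ on $x_0,\dots,x_k$, let $w(r)$ be the result of evaluating $w$ at $r$ with each $x_i$ read as $f_i$. By \eqref{E:act} and induction, $x_i[r]=[f_i(r)]$ on the domain of $f_i$. Hence
\begin{equation}\label{E:sound}
w[r]=[w(r)]\qquad\text{whenever $w(r)$ is defined.}
\end{equation}

\begin{example}\label{X:pad}
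It can happen that $w[r]\in L$ although $w(r)$ is undefined. Let $w=x_2^2x_3t^{-1}$. Then $w[0]=[3]$ by \eqref{E:act}, but $-1$ is outside the domain of $f_3$. Substituting $x_2^{-2}x_3t^2$ for $x_3$ and cancelling gives the equal word $w^*=x_3t^2t^{-1}$, and $w^*(0)=3$. We will show that such a repair is always possible.
\end{example}

\subsection{Constraining excursions from the line}

For each $y\in G_k/H_k$ draw an \emph{$x_i$-edge} with \emph{source} $y$ and \emph{target} $x_iy$. A word, read from right to left, traces a path from any given point. Inverse letters cross edges backwards.

\begin{lemma}\label{L:core}
Let $k\ge1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $H_k\cap G_{k-1}=H_{k-1}$. So $G_{k-1}/H_{k-1}$ embeds in $G_k/H_k$, and the cosets $[r]$ are distinct.
\item If the path of a pinch-free word starts and ends in $L$, then every $x_k$-edge on it has its source in $L$.
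\end{enumerate}
\end{lemma}

\begin{proof}
By induction, the $[r]$ are distinct in $G_{k-1}/H_{k-1}$. There, by \eqref{E:up} and \eqref{E:sound}, no non-trivial power of $t$ fixes $[m_k]$ and no non-trivial power of $x_{k-1}$ fixes $[c_k]$. So if $1\ne u\in H_{k-1}$, then $t^{m_k}ut^{-m_k}\notin\cyc t$ and $t^{c_k}ut^{-c_k}\notin\cyc{x_{k-1}}$.

Any $h\in H_k$ can be written as $u_0h_k^{\epsilon_1}u_1\cdots h_k^{\epsilon_m}u_m$, where $u_j\in H_{k-1}$, and $u_j\neq1$ whenever $\epsilon_j=-\epsilon_{j+1}$. On substituting $t^{-c_k}x_kt^{m_k}$ for $h_k$ we get a pinch-free word, by the previous paragraph. If $h\in G_{k-1}$, then $m=0$ by Britton's Lemma. This proves (a).

For (b), suppose $w$ is pinch-free and $w[r]=[s]$. Then $w$ equals in $G_k$ a word $w'=t^sht^{-r}$ with $h\in H_k$ spelled as above. This $w'$ is pinch-free, and every $x_k$-edge on its path from $[r]$ has source $[m_k]$. By Britton's Lemma all the letters $x_k^{\pm1}$ in $w{w'}^{-1}$ can be eliminated by removing pinches. These must pair the stable letters of $w$ with those of $w'$, working outwards from the junction. For one such pair, let $v$ and $v'$ be the suffixes of $w$ and $w'$ that lead from $[r]$ to the sources of the two edges. If the letter in $w$ is $x_k$, the block inside the pinch equals $v{v'}^{-1}$. If it is $x_k^{-1}$, the whole pinch equals $v{v'}^{-1}$. Either way $v{v'}^{-1}\in\cyc t$, and so $v[r]\in\cyc t[m_k]=L$.
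\end{proof}

By \eqref{E:act}, an $x_{k+1}$-edge whose source lies far down $L$ has its target far out on the ray $x_k^{-a}[c_{k+1}]$, $a>0$. The next lemma says that a short word cannot get back from there.

\begin{lemma}\label{L:ray}
Let $k\ge2$ and $c=c_{k+1}$. Let $g$ be a word on $x_0,\dots,x_k$ and let $a>\ell(g)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $gx_k^{-a}[c]\notin L$.
\item If $gx_k^{-a}[c]\in\cyc{x_k}[c]$, then $g\in\cyc{x_k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We induct on $k$. First we show that $x_k^{-1}[c]\notin L$. Suppose $[c]=x_k[r]$. If $r$ is in the domain of $f_k$, then $c=f_k(r)$. This is impossible: for $k=2$ the number $c=3$ is odd, and for $k\ge3$ we have $f_k(r)\ge c_k>c$. Otherwise $k\ge3$ and $r<m_k$. Then \eqref{E:act} gives $x_{k-1}^{-(m_k-r)}[c_k]=[c]\in L$, contrary to (a) for $k-1$ with $g$ empty. So $x_k^{-1}[c]\notin L$, and Lemma~\ref{L:core}(b) gives:
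\begin{equation}\label{E:star}
\text{no pinch-free word with rightmost letter $x_k^{-1}$ carries $[c]$ into $L$.}
\end{equation}

Now suppose that $x_k^bgx_k^{-a}[c]\in L$ for some $b\in\Z$, and remove pinches from $x_k^bgx_k^{-a}$ until none remain. By \eqref{E:star}, the rightmost letter is removed at some stage. The other $a-1$ letters of $x_k^{-a}$ were removed earlier, and their partners lie to the right of its partner. These $a$ partners are letters $x_k$, and $\ell(g)<a$, so the leftmost of them lies in $x_k^b$. In particular $b>0$, which proves (a). Moreover, just after that removal we have
\[ x_k^bgx_k^{-a}=x_k^{b'}x_{k-1}^q\qquad\text{for some $b'\ge0$ and $q\in\Z$.} \]

For (b), choose $b$ so that this element fixes $[c]$. Then so does its inverse $x_{k-1}^{-q}x_k^{-b'}$, which is pinch-free, and so $b'=0$ by \eqref{E:star}. Thus $x_{k-1}^q$ fixes $[c]$. As $c=m_{k-1}$, \eqref{E:up} forces $q=0$. Hence $g=x_k^{a-b}$.
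\end{proof}

\subsection{Padding}

\begin{prop}\label{P:pad}
Fix $k\ge0$. Given a word $w$ of length $n$ on $x_0,\dots,x_k$, one can compute in time $O(n^3)$ a word $w^*$ of length at most $5^kn$, equal to $w$ in $G_k$, such that $w^*(r)$ is defined for every $r\in\Z$ with $w[r]\in L$.
\end{prop}

\noindent\textbf{Algorithm} $\alg{Pad}_k$. If $k=0$, return $w$. Otherwise:
\begin{enumerate}[label=\arabic*.,ref=\arabic*]
\item\label{p1} Remove all pinches from $w$.
\item\label{p2} Simultaneously make the following replacements, obtaining a word $w'$.
\begin{itemize}
\item Replace each $x_k$ by $x_{k-1}^{-N}x_kt^N$, where $N$ is the length of the block on its left.
\item Replace each $x_k^{-1}$ by $t^{-N}x_k^{-1}x_{k-1}^N$, where $N$ is the length of the block on its right.
\end{itemize}
\item\label{p3} Apply $\alg{Pad}_{k-1}$ to each block of $w'$, and return the resulting word $w^*$.
\end{enumerate}

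\begin{proof}[Proof of Proposition~\ref{P:pad}]
We induct on $k$; the case $k=0$ is clear. No step changes the element represented.

\emph{Length and time.} A block $g$ lies in $\cyc{x_i}$ if and only if $gx_i^{-\sigma(g)}=1$. So Step~\ref{p1} is a scan requiring at most $n$ instances of the word problem of $G_{k-1}$. We replace each pinch by the $\sigma(g)$-th power of $t$ or $x_{k-1}$, so the word never gets longer. The hydra groups are automatic \cite[Theorem~1.3]{DR}, and automatic groups have word problem solvable in quadratic time \cite[Theorem~2.3.10]{Eps}. So Step~\ref{p1} takes time $O(n^3)$. In Step~\ref{p2} each block supplies $N$ for at most two letters, so $\ell(w')\le5n$. The bounds on length and time follow by induction.

\emph{Evaluation.} Let $w$ now be the pinch-free word from Step~\ref{p1}, and suppose $w[r]\in L$. Consider an $x_k$-edge on the path of $w$ from $[r]$. By Lemma~\ref{L:core}(b) its source is $[q]$ for some $q$. Let $g$ be the block whose length $N$ is used to pad the corresponding letter; it is the block traced next to the \emph{target} of the edge. We claim that $q+N$ is in the domain of $f_k$.

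If not, then $k\ge3$ and $a:=m_k-q>N=\ell(g)$. By \eqref{E:act} the target is $x_{k-1}^{-a}[c_k]$, and $g$ or $g^{-1}$ carries it to the point $y$ at the other end of the block. There are two possibilities.
\begin{itemize}
\item The point $y$ is an end of the path or the source of the neighbouring $x_k$-edge. Then $y\in L$, contrary to Lemma~\ref{L:ray}(a) for $k-1$.
\item The point $y$ is the target of the neighbouring $x_k$-edge, so that $x_k^{-1}gx_k$ is a subword of $w$. That edge also has its source in $L$, so $y\in\cyc{x_{k-1}}[c_k]$ by \eqref{E:act}. By Lemma~\ref{L:ray}(b) for $k-1$, we have $g\in\cyc{x_{k-1}}$. So $w$ has a pinch, a contradiction.
\end{itemize}
This proves the claim.

On the path of $w'$ from $[r]$, the edge just considered is replaced by the one from $[q+N]$ to $[f_k(q+N)]$. So every letter $x_k^{\pm1}$ of $w'$ is applied within the domain of $f_k^{\pm1}$, and every block of $w'$ carries one point of $L$ to another. By Lemma~\ref{L:core}(a) the latter also holds in $G_{k-1}/H_{k-1}$. By induction, each block of $w^*$ is therefore defined at the integer where it starts, and by \eqref{E:sound} it returns the integer where it ends. So $w^*(r)$ is defined.
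\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:mp}]
Substitute $t^{i-4}x_i^{-1}t^{5-i}$ for each $a_i$ in the input, to get a word $w$ of length $O(n)$, and compute $w^*$. Now $w\in H_k$ if and only if $w[0]=[0]$. By Proposition~\ref{P:pad}, \eqref{E:sound} and Lemma~\ref{L:core}(a), this holds if and only if $w^*(0)$ is defined and equals $0$. Since $f_0=F_0$, $f_1=F_0^2$ and $f_i=F_{i-1}$ for $i\ge2$, one call to \alg{Sign} decides this in time $O(n^2)$.
\end{proof}

\section{Conclusion}\label{S:end}

\begin{proof}[Proof of Theorem~\ref{T:wp}]
The group $\Gamma_k$ is the HNN-extension of $G_k$ whose stable letter $p$ centralizes $H_k$. So a pinch is a subword $p^{\pm1}gp^{\mp1}$ in which the block $g$ lies in $H_k$, and it is removed by deleting the two stable letters. The scan of Section~\ref{S:pinch} makes a word of length $n$ pinch-free using at most $n$ membership tests, each on a word of length at most $n$. By Britton's Lemma, the input represents the identity if and only if no $p^{\pm1}$ survives and the remaining word is trivial in $G_k$. By Theorem~\ref{T:mp} the total time is $O(n^4)$.
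\end{proof}

Automaticity served only to keep the degrees independent of $k$. The scan in Step~\ref{p1} of $\alg{Pad}_k$ itself reduces the word problem of $G_k$ to $O(n)$ instances of length $O(n)$ of that of $G_{k-1}$. So the polynomial-time statements need nothing from outside this article except Britton's Lemma.

\end{document}
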